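\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\age}{age}

\title{Rational Weighted Projective Hypersurfaces of Maximal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esser constructed families of rational Fano weighted projective hypersurfaces whose degree is more than twice the largest weight. They are klt in dimensions $n \geq 3$ and terminal in dimensions $n \geq 6$. In this paper, we find the largest possible ratio of degree to largest weight for a rational well-formed quasismooth hypersurface with canonical singularities. It is exactly $n$ in every dimension $n \geq 3$, and it is attained by a family in which every quasismooth member is rational. The same rationality construction gives terminal families with ratio $\lfloor n/2 \rfloor + 1$ in every dimension $n \geq 4$.
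\end{abstract}

\maketitle

\section{Introduction}

A variety is \textit{rational} if it is birational to a projective space. Among complex hypersurfaces of dimension at least $3$ in ordinary projective space, the very general one is expected to be rational only in degrees $1$ and $2$. For a quasismooth hypersurface $X_d \subset \PP_{\C}(a_0,\ldots,a_{n+1})$, the role of the degree is played by the ratio $d/\max_i a_i$. If this ratio is less than $2$, or if it equals $2$ and the largest weight is repeated, then projection from a point shows that $X$ is rational \cite[Proposition 3.1]{Esser}.

For very general terminal Fano threefold hypersurfaces, there are no other rational cases. This was proved by T. Okada \cite{Okada}, building on \cite{CP,CG}, and he asked whether the same is true in higher dimensions \cite[Question 1.3]{Okada}. L. Esser showed that it is not \cite[Theorem 1.2]{Esser}. For each $n \geq 3$, he found a family with $d > 2\max_i a_i$ whose quasismooth members are all rational klt Fano $n$-folds, and for $n \geq 6$ he found terminal ones. This leads to a quantitative form of Okada's question.

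\begin{question}
\label{question:main}
Let $X_d \subset \PP_{\C}(a_0,\ldots,a_{n+1})$ be a very general well-formed quasismooth hypersurface with canonical, or with terminal, singularities. If $X$ is rational, how large can $d/\max_i a_i$ be?
\end{question}

The examples that prove Esser's theorem have ratio less than $3$. Larger ratios come from a construction of M. Artebani and M. Chitayat \cite{Chitayat}, but their hypersurfaces are canonical only when the ratio is at most $(n+1)/2$, and terminal only when it is at most $(n-1)/2$ (see Remark \ref{rem:AC}). Some restriction on the singularities is needed: among rational hypersurfaces with ample canonical class, such as those of \cite[Section 5]{Kollar} and \cite{Chitayat}, the ratio is unbounded in a fixed dimension.

We answer Question \ref{question:main} completely for canonical singularities, and we improve the lower bound for terminal singularities.

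\begin{theorem}
\label{thm:main}
Let $n \geq 3$ be an integer.
\begin{enumerate}
\item \label{main-1} There are positive integers $d,a_0,\ldots,a_{n+1}$ with
$$d = n \max\{a_0,\ldots,a_{n+1}\}$$
such that quasismooth hypersurfaces $X_d \subset \PP_{\C}(a_0,\ldots,a_{n+1})$ exist, and each of them is a well-formed rational Fano variety with canonical singularities.
\item \label{main-2} This is optimal. Any rational well-formed quasismooth $X_d \subset \PP_{\C}(a_0,\ldots,a_{n+1})$ with canonical singularities has $d \leq n \max\{a_0,\ldots,a_{n+1}\}$.
\item \label{main-3} If $n \geq 4$, then there is a family as in \eqref{main-1} with terminal singularities and with
$$d = (\lfloor n/2 \rfloor + 1) \max\{a_0,\ldots,a_{n+1}\}.$$
\end{enumerate}
\end{theorem}

Part \eqref{main-1} strengthens the klt statement of Esser's theorem in both the singularities and the degree. Its first case is $X_{36} \subset \PP(12,9,9,8,7)$, which shows that Okada's result for threefolds fails as soon as canonical singularities are allowed. Part \eqref{main-2} makes no generality assumption on $X$. Part \eqref{main-3} applies in every dimension not excluded by Okada's result, including the dimensions $4$ and $5$ left open in \cite{Esser}. We do not know whether the ratio in \eqref{main-3} is optimal.

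The examples come from a new rationality construction, Theorem \ref{thm:criterion}. Suppose that $x_0$ and $x_1$ have the same weight $a$ and that $d = ca$. Then $x_0/x_1$ defines a pencil on $X$, and the coordinate line of $x_0,x_1$ meets $X$ in $c$ points. We modify the ambient space along the members of the pencil through these points, using a different one-parameter subgroup for each. Under a numerical condition on the weights, every such step lowers the degree of the equation in $x_0/x_1$, until the equation becomes linear. The individual steps are mutations in the sense of \cite{GU,ACGK}. Solving for a variable that appears linearly is also how the rationality proofs in \cite{Chitayat,Esser,Kollar} conclude. The difference here is that the change of coordinates is not monomial, and it depends on the position of the $c$ points.

Section \ref{sect:prelim} fixes terminology and recalls how to test the singularities of a quasismooth hypersurface. Section \ref{sect:ratl} proves the rationality criterion. In Section \ref{sect:ex}, we choose weights to which it applies and prove parts \eqref{main-1} and \eqref{main-3} of Theorem \ref{thm:main}. Section \ref{sect:bound} proves part \eqref{main-2}.

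\section{Preliminaries}
\label{sect:prelim}

We work over $\C$, except in Theorem \ref{thm:criterion}. A general reference for this section is \cite{IF}. The weighted projective space $\PP = \PP(a_0,\ldots,a_{n+1})$ is the quotient of $\C^{n+2} \setminus \{0\}$ by the action of $\C^*$ with weights $a_0,\ldots,a_{n+1}$. A weight repeated $r$ times is written $a^{(r)}$. Let $X = X_d \subset \PP$ be defined by a weighted homogeneous polynomial $f$ of degree $d$, and let $C_X^* \subset \C^{n+2} \setminus \{0\}$ be the zero set of $f$. We always assume $n \geq 2$.

We call $X$ \textit{quasismooth} if the differential of $f$ vanishes nowhere on $C_X^*$. In that case $X$ is integral, because any two components would meet. We call $X$ \textit{well-formed} if any $n+1$ of the weights have no common factor and $X \cap \operatorname{Sing}(\PP)$ has codimension at least $2$ in $X$. Equivalently, the points of $C_X^*$ with nontrivial stabilizer in $\C^*$ form a subset of codimension at least $2$. If $X$ is well-formed and quasismooth, then $K_X = \mathcal{O}_X(d - \sum_i a_i)$, so $X$ is Fano exactly when $d < \sum_i a_i$.

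Write $[x] = x - \lfloor x \rfloor$. The \textit{age} of a linear map of finite order with eigenvalues $e^{2\pi i \theta_j}$ is $\sum_j [\theta_j]$. Let $G$ be a finite cyclic group acting linearly on $\C^n$, freely in codimension $1$. The Reid--Tai criterion \cite[Theorem 4.11]{Reid} says that $\C^n/G$ is canonical (resp.\ terminal) if and only if every nontrivial element of $G$ has age at least $1$ (resp.\ greater than $1$).

For $\theta \in \Q \setminus \Z$, we put
$$\age(\theta) \coloneqq \sum_{i=0}^{n+1} [\theta a_i] - [\theta d],$$
and we say that $\theta$ \textit{has a fixed point} if $e^{2\pi i \theta} \in \C^*$ fixes some point of $C_X^*$. The following standard form of the criterion will be used both to construct examples and to rule them out.

\begin{lemma}
\label{lem:RT}
A quasismooth hypersurface $X$ is well-formed and canonical (resp.\ well-formed and terminal) if and only if $\age(\theta) \geq 1$ (resp.\ $> 1$) for every $\theta \in \Q \setminus \Z$ that has a fixed point.
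\end{lemma}

\begin{proof}
Let $p \in C_X^*$ have stabilizer $G$, and let $N$ be the quotient of $T_p C_X^*$ by the tangent line to the orbit of $p$. Near the image of $p$, the variety $X$ is analytically isomorphic to $N/G$. Suppose that $\zeta = e^{2\pi i\theta}$ lies in $G$. The differential of $f$ at $p$ is a surjection $\C^{n+2} \to \C$ that intertwines the action of $\zeta$ with multiplication by $\zeta^d$. So the eigenvalues of $\zeta$ on $T_p C_X^*$ are $\zeta^{a_0},\ldots,\zeta^{a_{n+1}}$ with one copy of $\zeta^d$ removed. Since $\zeta$ acts trivially on the orbit, its age on $N$ is $\age(\theta)$.

Now $X$ is well-formed exactly when, for every $p$, the group $G$ acts on $N$ freely in codimension $1$. This is automatic if all the ages are at least $1$, since an element of age at least $1$ has at least two eigenvalues different from $1$. The lemma therefore follows from the Reid--Tai criterion.
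\end{proof}

\section{A rationality criterion for weighted projective hypersurfaces}
\label{sect:ratl}

In this section, the weighted projective space is $\PP(a,a,a_1,\ldots,a_n)$, with coordinates $x_0,x_1,y_1,\ldots,y_n$. We write $\ba = (a_1,\ldots,a_n)$.

\begin{theorem}
\label{thm:criterion}
Let $k$ be a field and $c \geq 3$ an integer. Let $X = \{f = 0\} \subset \PP_k(a,a,a_1,\ldots,a_n)$ be an integral hypersurface of degree $ca$ with the following properties:
\begin{enumerate}
\item \label{crit-1} The binary form $f(x_0,x_1,0,\ldots,0)$ is a product of $c$ pairwise non-proportional linear forms over $k$.
\item \label{crit-2} There is a decomposition $\ba = \br_1 + \cdots + \br_{c-1}$, where each $\br_i$ is a vector of positive integers that is congruent modulo $a$ to an integer multiple of $\ba$.
\end{enumerate}
Then $X$ is rational over $k$.
\end{theorem}

\begin{proof}
After a linear change of $x_0$ and $x_1$, we may assume that
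$$f(x_0,x_1,0,\ldots,0) = \gamma\, x_0 x_1 \prod_{i=2}^{c-1} (x_0 - \lambda_i x_1),$$
where $\gamma$ and the $\lambda_i$ are nonzero elements of $k$. Set $t = x_0/x_1$ and $\Pi(t) = \prod_{i=2}^{c-1}(t - \lambda_i)$.

Let $M$ be the lattice of all $\alpha \in \Z^n$ such that $a$ divides $\alpha \cdot \ba$. For $\alpha \in M$, define
$$\nu(\alpha) \coloneqq \frac{\alpha \cdot \ba}{a}, \qquad \nu_i(\alpha) \coloneqq \frac{\alpha \cdot \br_i}{a}, \qquad \chi^{\alpha} \coloneqq \frac{y^{\alpha}}{x_1^{\nu(\alpha)}}.$$
By \eqref{crit-2}, the $\nu_i$ are homomorphisms $M \to \Z$ with sum $\nu$. Moreover, $\nu_i(\alpha) \geq 1$ whenever $\alpha \in M$ is nonzero and has nonnegative entries.

The open subset of the weighted projective space where $x_1 y_1 \cdots y_n \neq 0$ is $\mathbb{A}^1 \times T$, where $t$ is the coordinate on $\mathbb{A}^1$ and $T = \Spec k[M]$ is the split torus of dimension $n$ with characters $\chi^\alpha$. A monomial $x_0^p x_1^q y^{\alpha}$ of degree $ca$ has $\alpha \in M$ and $p + q = c - \nu(\alpha)$. Hence $X$ is defined on this open set by
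$$\frac{f}{x_1^c} = \gamma\, t\, \Pi(t) + \sum_{\alpha} P_{\alpha}(t) \chi^{\alpha}, \qquad \deg P_{\alpha} \leq c - \nu(\alpha),$$
where $\alpha$ runs over nonzero elements of $M$ with nonnegative entries.

Let $U \subset \mathbb{A}^1 \times T$ be the open set where $\Pi(t) \neq 0$. Since the $\nu_i$ are homomorphisms to $\Z$, there is an automorphism $\varphi$ of $U$ given by
$$\varphi^* t = t, \qquad \varphi^* \chi^{\alpha} = \chi^{\alpha} \prod_{i=2}^{c-1} (t - \lambda_i)^{\nu_i(\alpha)}.$$
It transforms the equation into
$$\varphi^*\Big(\frac{f}{x_1^c}\Big) = \Pi(t) \Big( \gamma\, t + \sum_{\alpha} Q_{\alpha}(t) \chi^{\alpha} \Big), \qquad Q_{\alpha} \coloneqq P_{\alpha} \prod_{i=2}^{c-1} (t - \lambda_i)^{\nu_i(\alpha) - 1}.$$
Each $Q_{\alpha}$ is a polynomial, because $\nu_i(\alpha) \geq 1$. Its degree is at most
$$\big(c - \nu(\alpha)\big) + \big(\nu(\alpha) - \nu_1(\alpha)\big) - (c-2) = 2 - \nu_1(\alpha) \leq 1.$$
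Thus $X \cap U$ is isomorphic to the subscheme of $U$ defined by $tG + H = 0$, where $G, H \in k[M]$, the constant term of $G$ is $\gamma$, and the constant term of $H$ is $0$.

On the part of this subscheme where $G \neq 0$, we can solve for $t = -H/G$. Projection to $T$ identifies this part with the open subset of $T$ on which
$$G \prod_{i=2}^{c-1} (\lambda_i G + H) \neq 0.$$
This subset is nonempty, since each factor has a nonzero constant term. So the integral scheme $X$ has a nonempty open subset isomorphic to an open subset of $T$, and $X$ is rational.
\end{proof}

Condition \eqref{crit-2} involves only the weights, and it is preserved if some of the $a_j$ are repeated: we simply repeat the corresponding entries of each $\br_i$. In our examples, condition \eqref{crit-1} will follow from quasismoothness.

\begin{lemma}
\label{lem:roots}
Suppose that $a$ divides none of $a_1,\ldots,a_n$. Then every quasismooth $X_{ca} \subset \PP_{\C}(a,a,a_1,\ldots,a_n)$ satisfies condition \eqref{crit-1} of Theorem \ref{thm:criterion}.
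\end{lemma}

\begin{proof}
No monomial $x_0^p x_1^q y_j$ has degree $ca$, so all the derivatives $\partial f/\partial y_j$ vanish when $y_1 = \cdots = y_n = 0$. By quasismoothness, the binary form $f(x_0,x_1,0,\ldots,0)$ is then nonzero and has no multiple root.
\end{proof}

\begin{example}
\label{ex:threefold}
The family $X_{36} \subset \PP(9,9,7,8,12)$ has $a = 9$ and $c = 4$. Condition \eqref{crit-2} holds because
$$(7,8,12) = (4,2,3) + (1,5,3) + (2,1,6),$$
and the summands are congruent modulo $9$ to $7$, $4$, and $8$ times $(7,8,12)$. We can also see the rationality directly. Every equation of degree $36$ has the form
$$\ell_1 \ell_2 \ell_3 \ell_4 + \ell\, y_1 y_2 y_3 + \gamma_1 y_1^4 y_2 + \gamma_2 y_2^3 y_3 + \gamma_3 y_3^3 = 0,$$
where $\ell$ and the $\ell_i$ are linear forms in $x_0,x_1$. For quasismooth $X$, the functions $x_0/x_1$ and
$$z_1 = \frac{y_1^3}{\ell_1 y_3}, \qquad z_2 = \frac{y_2^2}{\ell_2 y_1}, \qquad z_3 = \frac{y_3^2}{\ell_3 y_1 y_2}$$
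generate the function field of the ambient space. After dividing by $y_1y_2y_3$, the equation reads
$$\frac{\ell_4}{z_1 z_2 z_3} + \ell + \gamma_1 z_1 \ell_1 + \gamma_2 z_2 \ell_2 + \gamma_3 z_3 \ell_3 = 0,$$
which is linear in $x_0, x_1$.
\end{example}

\section{Canonical and terminal examples}
\label{sect:ex}

Both series of examples are built from the same kind of polynomial. Fix integers $c$ and $e$, where either $e = 1$ and $c \geq 4$, or $e = 2$ and $c \geq 3$. The first case will give the canonical examples and the second the terminal ones. Put
$$m \coloneqq c - 1, \qquad b \coloneqq ec - 1, \qquad a \coloneqq b^{m-1}, \qquad d \coloneqq ca,$$
so that $m \geq 2$ and $b \geq 3$. Consider the chain polynomial
$$g(y_1,\ldots,y_m) \coloneqq y_1^c y_2 + y_2^b y_3 + \cdots + y_{m-1}^b y_m + y_m^b,$$
in which every exponent after the first is $b$. For $m = 2$, this means $y_1^c y_2 + y_2^b$.

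The origin is the only critical point of $g$. Indeed, at any other critical point, let $j$ be the least index with $y_j \neq 0$. The vanishing of $\partial g/\partial y_j$ forces $j < m$ and $y_{j+1} = 0$. But then $\partial g/\partial y_{j+1}$ is a power of $y_j$, which is nonzero.

To write down the weights, let $h_j \coloneqq (b^j - (-1)^j)/(b+1)$. For $j \geq 1$, these are positive integers prime to $b$, with $h_1 = 1$ and $h_j + h_{j+1} = b^j$. Define
$$a_1 \coloneqq h_m, \qquad a_j \coloneqq c\, b^{j-2} h_{m+1-j} \quad (2 \leq j \leq m).$$
Then $\gcd(a,a_1) = 1$, and $g$ is weighted homogeneous of degree $d$:
\begin{equation}
\label{eq:chain} \tag{I}
c a_1 + a_2 = d, \qquad b a_j + a_{j+1} = d \quad (2 \leq j < m), \qquad b a_m = d.
\end{equation}
Adding these $c-1$ equations and dividing by $c$ gives
\begin{equation}
\label{eq:sum} \tag{II}
a + a_1 + e(a_2 + \cdots + a_m) = d.
\end{equation}

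The first lemma supplies the decomposition required by Theorem \ref{thm:criterion}. Its proof is an index computation of the kind used for Delsarte polynomials in \cite[Section 3.1]{Esser}.

\begin{lemma}
\label{lem:decomposition}
The vector $\ba = (a_1,\ldots,a_m)$ is a sum $\br_1 + \cdots + \br_{c-1}$ of integer vectors, each congruent modulo $a$ to a multiple of $\ba$ and with all entries strictly between $0$ and $a$. In particular, $a$ divides no $a_j$.
\end{lemma}

\begin{proof}
Let $B$ be the $m \times m$ matrix whose rows are the exponent vectors of the monomials of $g$. Its diagonal is $(c,b,\ldots,b)$, the entries just above the diagonal are $1$, and the rest are $0$. So $\det B = d$. With $\one = (1,\ldots,1)$, the equations \eqref{eq:chain} say that $B\ba = d \cdot \one$. Consider the lattices
$$\Lambda \coloneqq \Z^m + \Z \cdot \frac{\ba}{a}, \qquad L \coloneqq \{u \in \Z^m : u_1 + \cdots + u_m \equiv 0 \bmod c\}.$$
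The column sums of $B$ are $c$ and $b + 1 = ec$, and $B(\ba/a) = c \cdot \one$. Therefore $B\Lambda \subset L$. Since $\gcd(a,a_1) = 1$, the index of $\Z^m$ in $\Lambda$ is $a$. Hence $B\Lambda$ has index $d/a = c$ in $\Z^m$, the same as $L$, and so $B\Lambda = L$.

Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\Z^m$. The entries of $\one + \epsilon_i$ add up to $c$, so
$$v_i \coloneqq B^{-1}(\one + \epsilon_i) \in \Lambda, \qquad i = 1,\ldots,m.$$
Thus $\br_i \coloneqq a v_i$ is an integer vector congruent modulo $a$ to a multiple of $\ba$. The vectors $\one + \epsilon_i$ have sum $c \cdot \one = B(\ba/a)$, so the $\br_i$ have sum $\ba$.

It remains to bound the entries. Write $u = \one + \epsilon_i$ and $w = v_i$. Then $w_m = u_m/b$, and for $j < m$ we have $w_j = (u_j - w_{j+1})/B_{jj}$. Since $u_j \in \{1,2\}$ and $B_{jj} \geq 3$, descending induction gives $0 < w_j < 1$ for all $j$. Finally, if $a$ divided $a_j$, it would divide the $j$th entry of $\br_i$, which is impossible.
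\end{proof}

The second lemma controls the singularities. By \eqref{eq:sum}, some of our weights add up to the degree, and the lemma reflects the familiar fact that a well-formed quasismooth Calabi--Yau hypersurface is canonical.

\begin{lemma}
\label{lem:age}
Let $\theta \in \Q \setminus \Z$, and suppose that at least one of $\theta a, \theta a_1, \ldots, \theta a_m$ is an integer. Then
$$R(\theta) \coloneqq [\theta a] + [\theta a_1] + e \sum_{j=2}^m [\theta a_j] - [\theta d] \geq 1.$$
\end{lemma}

\begin{proof}
Write $w_0 = [\theta a]$, $w_j = [\theta a_j]$ for $1 \leq j \leq m$, $w_{m+1} = 0$, and $s = [\theta d]$. By $d = ca$ and \eqref{eq:chain}, the $c$ numbers
$$c w_0 - s, \qquad c w_1 + w_2 - s, \qquad b w_j + w_{j+1} - s \quad (2 \leq j \leq m)$$
are integers. They are greater than $-1$, hence nonnegative, and their sum is $c R(\theta)$. Also $R(\theta)$ is an integer by \eqref{eq:sum}. So it suffices to rule out $R(\theta) = 0$.

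In that case, all $c$ numbers vanish. Comparing with \eqref{eq:chain}, we get $w_0 = sa/d$ and $w_j = s a_j/d$ for $1 \leq j \leq m$. One of $w_0,\ldots,w_m$ is zero by assumption, so $s = 0$ and all of them are zero. Then $\theta a$ and $\theta a_1$ are integers, which contradicts $\gcd(a,a_1) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{main-1}]
Given $n \geq 3$, take $e = 1$ and $c = n+1$, so that $m = b = n$. We use the family
$$X_d \subset \PP(a,a,a_1,\ldots,a_n), \qquad d = (n+1)n^{n-1}.$$
We have $a = d/(n+1)$. By \eqref{eq:chain}, every $a_j$ is at most $d/n$, with equality for $j = n$. So $d$ is $n$ times the largest weight. The polynomial $x_0^c + x_1^c + g(y)$ defines a quasismooth member.

Now let $X$ be any quasismooth member. It is rational by Lemma \ref{lem:decomposition}, Lemma \ref{lem:roots}, and Theorem \ref{thm:criterion}. If $\theta \in \Q \setminus \Z$ has a fixed point, then $\theta$ times some weight is an integer, and Lemma \ref{lem:age} gives
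$$\age(\theta) = R(\theta) + [\theta a] \geq 1.$$
So $X$ is well-formed and canonical by Lemma \ref{lem:RT}. By \eqref{eq:sum}, the weights add up to $d + a$, so $X$ is Fano.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{main-3}]
Given $n \geq 4$, take $e = 2$ and $c = \lfloor n/2 \rfloor + 1$. Write $n = 2c - 2 + \delta$ with $\delta \in \{0,1\}$. We use the $n$-dimensional family
$$X_d \subset \PP\big(a^{(2)},a_1^{(2)},\ldots,a_{m-1}^{(2)},a_m^{(2+\delta)}\big), \qquad d = c(2c-1)^{c-2}.$$
Here $b > c$, so \eqref{eq:chain} shows that the largest weight is $a = d/c$. A quasismooth member is defined by $x_0^c + x_1^c + g(y) + g(y')$, where $y$ and $y'$ are disjoint sets of variables. When $\delta = 1$, we add the $b$th power of the remaining variable.

Let $X$ be any quasismooth member. Repeating entries in the decomposition of Lemma \ref{lem:decomposition} shows that condition \eqref{crit-2} of Theorem \ref{thm:criterion} holds, and Lemma \ref{lem:roots} gives condition \eqref{crit-1}. So $X$ is rational. If $\theta \in \Q \setminus \Z$ has a fixed point, then
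$$\age(\theta) = R(\theta) + [\theta a] + [\theta a_1] + \delta [\theta a_m].$$
We have $R(\theta) \geq 1$ by Lemma \ref{lem:age}, and $[\theta a] + [\theta a_1] > 0$ because $\gcd(a,a_1) = 1$. So $X$ is well-formed and terminal by Lemma \ref{lem:RT}. The weights add up to $d + a + a_1 + \delta a_m$, so $X$ is Fano.
\end{proof}

\begin{example}
The first few families are listed below, with the weights in decreasing order.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c}
$n$ & family & singularities & $d/\max_i a_i$ \\ \hline
$3$ & $X_{36} \subset \PP(12,9^{(2)},8,7)$ & canonical & $3$ \\
$4$ & $X_{320} \subset \PP(80,65,64^{(2)},60,51)$ & canonical & $4$ \\
$4$ & $X_{15} \subset \PP(5^{(2)},4^{(2)},3^{(2)})$ & terminal & $3$ \\
$5$ & $X_{15} \subset \PP(5^{(2)},4^{(2)},3^{(3)})$ & terminal & $3$ \\
$6$ & $X_{196} \subset \PP(49^{(2)},43^{(2)},28^{(2)},24^{(2)})$ & terminal & $4$
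\end{tabular}
\end{center}
\end{example}

\section{A bound on the degree}
\label{sect:bound}

A Fano hypersurface has $d < (n+2)\max_i a_i$ simply because $d < \sum_i a_i$. We now show that canonical singularities improve this bound, with one exception.

\begin{proposition}
\label{prop:bound}
Let $X_d \subset \PP(a_0,\ldots,a_{n+1})$ be a well-formed quasismooth Fano hypersurface of dimension $n \geq 3$ with canonical singularities. If $d > n \max\{a_0,\ldots,a_{n+1}\}$, then all the weights are $1$ and $d = n+1$.
\end{proposition}

\begin{proof}
Order the weights so that $a_0 \geq \cdots \geq a_{n+1}$. Then $n a_0 < d < (n+2)a_0$. If $a_0 = 1$, we are done, so assume that $a_0 > 1$. For each $i$, define the integer
$$N_i \coloneqq \sum_{j=0}^{n+1} \left\lceil \frac{a_j}{a_i} \right\rceil - \left\lceil \frac{d}{a_i} \right\rceil.$$
We first claim:
\begin{equation}
\label{eq:claim} \tag{III}
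\text{if $a_i > 1$ and $N_i \leq 1$, then $a_i$ divides $d$ and no other weight equals $a_i$.}
\end{equation}
Indeed, $[-x] = \lceil x \rceil - x$, so
$$\age(-1/a_i) = N_i - \frac{\sum_j a_j - d}{a_i} < N_i \leq 1.$$
By Lemma \ref{lem:RT}, the number $-1/a_i$ has no fixed point. If $a_i$ did not divide $d$, then $f$ would vanish on the $i$th coordinate axis, giving a fixed point. If $a_j = a_i$ for some $j \neq i$, then $f$ would have a nontrivial zero on the coordinate plane of these two variables, again giving a fixed point. This proves \eqref{eq:claim}.

We apply the claim to the three largest weights in turn. First, $N_0 = n + 2 - \lceil d/a_0 \rceil \leq 1$. So $a_1 < a_0$ and $a_0$ divides $d$, which forces $d = (n+1)a_0$. The Fano condition now gives $(n+1)a_0 < 2a_0 + n a_2$, that is, $a_2 > (n-1)a_0/n$. It follows that $a_1 \geq a_2 > a_0/2 \geq 1$ and that
$$\frac{d}{a_2} < \frac{n(n+1)}{n-1} = n + 2 + \frac{2}{n-1} \leq n+3.$$

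Next, $a_1 < a_0 < 2a_1$ and $d/a_1 > n+1$, so $N_1 = n + 3 - \lceil d/a_1 \rceil \leq 1$. Hence $a_2 < a_1$ and $a_1$ divides $d$. In particular, $d/a_1 \geq n+2$, and therefore
$$n + 2 < \frac{d}{a_2} < n+3.$$
Finally, $a_2 < a_1 < a_0 < 2a_2$, so $N_2 = (n+4) - (n+3) = 1$. By \eqref{eq:claim}, $a_2$ divides $d$, contradicting the last display.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{main-2}]
Let $X$ be rational, well-formed, quasismooth, and canonical. If $d \geq \sum_i a_i$, then some positive multiple of $K_X$ has a nonzero section. Since $X$ is canonical, this section lifts to a pluricanonical form on a resolution, which is impossible for a rational variety. So $X$ is Fano.

If $d > n \max_i a_i$, then Proposition \ref{prop:bound} shows that $X$ is a smooth hypersurface of degree $n+1$ in $\PP^{n+1}$. No such hypersurface is rational when $n \geq 3$. This is the theorem of V. A. Iskovskikh and Yu.~I. Manin for $n = 3$ \cite{IM} and of T. de Fernex in general \cite{dF}.
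\end{proof}

\begin{remark}
\label{rem:AC}
The hypersurfaces of Artebani and Chitayat \cite{Chitayat} are $X_{pq} \subset \PP(q^{(r)},p^{(s)})$, where $p < q$ are coprime and $r + s = n+2$. For $p,r,s \geq 2$, the quasismooth ones are well-formed and rational, and the ratio of degree to largest weight is $p$. Up to smooth factors, their singularities are of type $\frac{1}{p}(1^{(r)})$ and $\frac{1}{q}(1^{(s)})$. So they are canonical exactly when $r \geq p$ and $s \geq q$, which requires $p \leq (n+1)/2$. They are terminal exactly when $r > p$ and $s > q$, which requires $p \leq (n-1)/2$; compare \cite[Section 4]{Esser}.

On the other hand, $p = n+1$ and $q = n+2$ give rational klt Fano hypersurfaces with ratio $n+1$. Thus Theorem \ref{thm:main}\eqref{main-2} does not extend to klt Fano hypersurfaces.
\end{remark}

The families of Theorem \ref{thm:main}\eqref{main-1} are not terminal: when $e = 1$, each vector $v_i$ in the proof of Lemma \ref{lem:decomposition} gives an element of age exactly $1$ with a fixed point. For terminal singularities and $n \geq 4$, Theorem \ref{thm:main} places the answer to Question \ref{question:main} between $\lfloor n/2 \rfloor + 1$ and $n$. Its exact value remains open.

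\end{document}
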